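\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gq}{\mathbb{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\Fix}{\operatorname{Fix}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{center}
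{\LARGE\bf On Compact Bicrossed Products with Property $(T)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine the compact groups $K$ whose dual embeds in the dual of a compact bicrossed product with property $(T)$. They are exactly those having a closed abelian normal subgroup $A$ such that $K/A$ is virtually prosolvable and involves only finitely many primes. The same condition describes the quotients of the compact groups in matched pairs with property $(T)$, or with the relative co-property $(T)$. This gives a sharp form of the property $(T)$ theorem of Fima, Mukherjee and Patri, with no assumption on the actions. The main step is the construction of matched pairs with property $(T)$ whose compact group is a free prosolvable group over any prescribed finite set of primes.
\end{abstract}

\section{Introduction}

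The bicrossed product goes back to Kac \cite{Ka68} and was developed for locally compact quantum groups by Vaes and Vainerman \cite{VV03}. In the compact case, it turns an exact factorization $H=\Gamma G$ of a locally compact group, with $\Gamma$ discrete and $G$ compact, into a compact quantum group $\Gq$. The discrete dual $\widehat{\Gq}$ contains $\widehat G$ and has $\Gamma$ as a quotient. After Fima \cite{Fi10} defined property $(T)$ for discrete quantum groups, this construction became one of the few sources of examples.

In this paper, compact groups are second countable and discrete groups are countable. A compact bicrossed product always comes from a matched pair of classical groups $(\Gamma,G)$.

Fima, Mukherjee and Patri \cite[Theorem 4.3]{FMP17} showed that $\widehat\Gq$ has property $(T)$ when $\Gamma$ has it and $G$ is finite, and that these conditions are necessary when the action of $\Gamma$ on $G$ is compact. They obtained in this way infinitely many non-trivial discrete quantum groups with property $(T)$. They also observed that $G$ can be a torus if the action is not compact. Arano and Vaes \cite[Section 4]{AV16} gave a measure theoretic criterion for property $(T)$ of the tensor category of a compact open subgroup in a totally disconnected group. Vaes and Valvekens \cite{VV19} identified this category with the representation category of $\Gq$, and found examples with $G$ infinite and non-abelian. Their groups $G$ are vertex stabilizers of Bruhat--Tits buildings. These can be large, since in characteristic $p$ they involve the Nottingham group, which contains every pro-$p$ group \cite{Ca97}. They are, however, always virtually pro-$p$. Brannan, Culf and Vernooij \cite[Section 4.1]{BCV25} review the known examples and point out the lack of a classification in terms of the matched pair.

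Here we find what replaces the finiteness of $G$ when nothing is assumed on the actions. Call a compact group $K$ \textit{admissible} if it has a closed abelian normal subgroup $A$ such that $K/A$ is profinite, virtually prosolvable, and of order divisible by only finitely many primes. Our main result is that \textit{$\widehat K$ is a quantum subgroup of the dual of a compact bicrossed product with property $(T)$ if and only if $K$ is admissible, and in that case $K$ can be realized as a quotient of $G$} (Theorem \ref{ThmMain}). Thus admissibility is the strongest restriction on $G$ that follows from property $(T)$ and passes to quotients.

The necessity only uses the relative co-property $(T)$ of the pair $(G,\Gq)$ (Theorem \ref{ThmStructure}). We attach a subgroup of $G$ to each non-abelian composition factor, and $\Gamma$ permutes these subgroups with finitely many exceptions. If there are infinitely many of them, the subgroup generated by a sparse random subfamily violates the criterion of \cite{FMP17}.

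For the converse, we show that the free prosolvable group on a Cantor set, over any non-empty finite set of primes, is the compact group of a matched pair with property $(T)$ (Theorem \ref{ThmFree}). The group $\Gamma$ consists of relabellings of the Cayley graph of $G$. It contains a linear group known to have property $(T)$, and we pass from that subgroup to all of $\Gamma$ by two applications of a fixed point lemma. For each of these compact groups we obtain a continuum of pairwise non-isomorphic bicrossed products with property $(T)$ in which both actions are faithful (Corollary \ref{CorContinuum}).

Several ideas come from elsewhere. The subgroups attached to composition factors are a compact version of Wielandt's one-headed subnormal subgroups \cite{Wi39}, and the bound on the primes is a standard argument for totally disconnected groups (see \cite{CRW17}). Our relabellings are analogues of bireversible automata, among which Glasner and Mozes \cite{GM05} found groups with property $(T)$. For commensurators of free pro-$p$ groups of finite rank, see \cite{B+25}. The generators of $\Gamma$ resemble the polynomial transvections of Caprace and Kassabov \cite{CK23}, although we use no estimate of angles. Lemma \ref{LemCompress} is in the spirit of the fixed point arguments of Shalom \cite{Sh06} and Mimura \cite{Mi15}, and may be compared with the absorption property of Sauer and Schesler \cite{SS26}. Computing with an auxiliary variable of unknown value is a device of Ben-Or and Cleve \cite{BC92}, and the description of solvable groups by iterated modular counting goes back to Straubing \cite{St79}.

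We do not decide which admissible groups are themselves, rather than quotients of, the compact group of such a pair. Our obstruction also says nothing about discrete quantum groups that are not bicrossed products.

Section 2 contains the criteria for property $(T)$ and two lemmas on affine actions. Section 3 proves the necessity of admissibility. Section 4 constructs the matched pairs with free prosolvable compact group. The main theorem is proved in Section 5, and Section 6 gives examples.

\section{Preliminaries}

\textbf{Notations.} We write $G^\circ$ for the identity component of $G$. For a set of primes $\pi$, a \textit{prosolvable $\pi$-group} is an inverse limit of finite solvable groups whose orders have all their prime factors in $\pi$. The dual of a compact group $K$ is a \textit{quantum subgroup} of $\widehat\Gq$ if $\Pol(K)$ is isomorphic to a Hopf $*$-subalgebra of $\Pol(\Gq)$. Note that closed subgroups and quotients of admissible groups are admissible.

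\subsection{Matched pairs and property $(T)$}

A \textit{matched pair} $(\Gamma,G)$ consists of a discrete subgroup $\Gamma$ and a compact open subgroup $G$ of a locally compact group $H$, with $H=\Gamma G$ and $\Gamma\cap G=\{e\}$. The formula $\gamma g=\alpha_\gamma(g)\beta_g(\gamma)$ defines an action $\alpha$ of $\Gamma$ on the space $G$ and a right action $\beta$ of $G$ on the set $\Gamma$. On the open subgroup $G_\gamma=G\cap\gamma^{-1}G\gamma$ we have
$$\alpha_\gamma(g)=\gamma g\gamma^{-1}\quad\text{and}\quad\beta_g(\gamma)=\gamma.$$
By \cite[Theorem 3.4]{FMP17}, the bicrossed product $\Gq$ has as its maximal C*-algebra the full crossed product $C_m(\Gq)=\Gamma\ltimes C(G)$, and $\Pol(\Gq)=\bigoplus_\gamma u_\gamma\Pol(G)$. Its comultiplication extends that of $G$ and satisfies
\begin{equation}\label{EqDelta}
\Delta(u_\gamma)=\sum_{r\in\Gamma}u_\gamma 1_{\{g\,:\,\beta_g(\gamma)=r\}}\ot u_r.
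\end{equation}

The pair $(G,\Gq)$ has the \textit{relative co-property $(T)$} if every representation of $C_m(\Gq)$ that weakly contains the counit has a non-zero vector on which $C(G)$ acts by evaluation at $e$. We then call the matched pair \textit{rigid}. We say that the matched pair \textit{has property $(T)$} if $\widehat\Gq$ does. A \textit{deformation} is a sequence of Borel probability measures $\mu_n$ on $G$ such that $\mu_n\to\delta_e$ weak* and $\Vert\alpha_\gamma(\mu_n)-\mu_n\Vert\to0$ for all $\gamma\in\Gamma$.

\begin{theorem}[{\cite[Theorem 4.2]{FMP17}}]\label{ThmFMP}
A matched pair is rigid if and only if it has no deformation with $\mu_n(\{e\})=0$ for all $n$.
\end{theorem}

By conditioning on $G\setminus\{e\}$, this is the same as asking that $\mu_n(\{e\})\to1$ for every deformation. The next statement is the usual permanence under extensions; compare \cite{AV16,BBCW20}.

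\begin{proposition}\label{PropT}
A matched pair has property $(T)$ if and only if it is rigid and $\Gamma$ has property $(T)$.
\end{proposition}

\begin{proof}
Property $(T)$ clearly implies rigidity, and it passes to $\Gamma$ by \cite[Theorem 4.3]{FMP17}. Conversely, take a representation of $C_m(\Gq)$ with almost invariant unit vectors $\xi_n$. The space $\mathcal K$ on which $C(G)$ acts by evaluation at $e$ is a subrepresentation, since $\alpha_\gamma(e)=e$. By rigidity, the components of $\xi_n$ in $\mathcal K^\perp$ tend to $0$. Hence $\Gamma$ has almost invariant vectors in $\mathcal K$, and therefore a non-zero invariant vector. On this vector $C_m(\Gq)$ acts by the counit.
\end{proof}

\begin{lemma}\label{LemModule}
Let $H=\Gamma G$ act continuously by automorphisms on a discrete abelian group $N$. Suppose that $G$ acts faithfully and that $N\rtimes\Gamma$ has property $(T)$. Then $(\Gamma,G)$ has property $(T)$, and so does the pair $(\Gamma,\widehat N\rtimes G)$ matched in $\widehat N\rtimes H$.
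\end{lemma}

\begin{proof}
The group $\Gamma$ has property $(T)$, so only rigidity has to be checked. The pair $(\Gamma,\widehat N)$ is rigid, because the dual of its bicrossed product is $N\rtimes\Gamma$.

Let $(\mu_n)$ be a deformation of $(\Gamma,G)$. Define $c:G\times\widehat N\to\widehat N$ by $c(g,\chi)=(g\cdot\chi)\chi^{-1}$, and let $\nu_n$ be the image under $c$ of the product of $\mu_n$ with the Haar measure. Then $\nu_n\to\delta_1$ weak*. For $g\in G_\gamma$ we have $\gamma\cdot c(g,\chi)=c(\alpha_\gamma(g),\gamma\cdot\chi)$, so that
$$\Vert\gamma\cdot\nu_n-\nu_n\Vert\leq 2\mu_n(G\setminus G_\gamma)+\Vert\alpha_\gamma(\mu_n)-\mu_n\Vert\to0.$$
Hence $\nu_n(\{1\})\to1$. For $g\neq e$, the characters fixed by $g$ form a proper closed subgroup, which has Haar measure at most $1/2$. It follows that $\mu_n(G\setminus\{e\})\leq2\nu_n(\widehat N\setminus\{1\})\to0$. Thus $(\Gamma,G)$ is rigid.

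Now let $(\mu_n)$ be a deformation of $(\Gamma,\widehat N\rtimes G)$. Its image in $G$ is a deformation, so $\mu_n(\widehat N)\to1$. Conditioning on $\widehat N$ gives a deformation of $(\Gamma,\widehat N)$, whence $\mu_n(\{e\})\to1$.
\end{proof}

\subsection{Affine isometric actions}

A discrete group has property $(T)$ if and only if each of its affine isometric actions on a real Hilbert space has a fixed point, and such an action has a fixed point if and only if its orbits are bounded \cite[Theorem 2.12.4 and Proposition 2.2.9]{BHV08}. We shall also use the theorem of Ershov and Jaikin-Zapirain \cite{EJ10}: for every finitely generated unital ring $R$, the group $\EL_3(R)$ generated by the elementary matrices has property $(T)$.

In the next two lemmas, all groups act through one fixed affine isometric action.

\begin{lemma}\label{LemCompress}
Let $L=\langle L_1,L_2\rangle$ and $M$ be subgroups, each having a fixed point. Suppose that, for $j=1,2$, there is a subgroup $M_j\supset M$, normalized by $L_j$, every finite subset of which is conjugated into $M$ by some element of $L_j$. Then $\langle L,M\rangle$ has a fixed point.
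\end{lemma}

\begin{proof}
Let $\xi$ be fixed by $L$, let $\eta$ be the point of $\Fix(M)$ nearest to $\xi$, and let $\mathcal B$ be the closed ball with centre $\xi$ and radius $\Vert\eta-\xi\Vert$. Then $\Fix(M)\cap\mathcal B=\{\eta\}$.

If $S\subset M_j$ is finite and $\lambda S\lambda^{-1}\subset M$ with $\lambda\in L_j$, then $S$ fixes $\lambda^{-1}\eta\in\mathcal B$. By weak compactness of $\mathcal B$, the set $\Fix(M_j)\cap\mathcal B$ is non-empty, so it equals $\{\eta\}$. This set is $L_j$-invariant. Hence $\eta$ is fixed by $L_1$ and by $L_2$.
\end{proof}

\begin{lemma}\label{LemSums}
Let $\phi_1,\dots,\phi_r:B\to N$ be homomorphisms of abelian groups, where $N$ is the acting group, and put $\phi_S=\sum_{j\in S}\phi_j$. Suppose that $\Vert\phi_S(b)\xi-\xi\Vert\leq C$ for all $S\subset\{1,\dots,r\}$ and $b\in B$. Then $\Vert x\xi-\xi\Vert\leq3C$ for all $x\in\phi_1(B)+\dots+\phi_r(B)$.
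\end{lemma}

\begin{proof}
We may assume that $N=\sum_j\phi_j(B)$. The orbit of $\xi$ lies within distance $rC$ of $\xi$, so there is a fixed point. Take it as the origin, complexify, and let $\nu$ be the spectral measure of $\xi$ on $\widehat N$. The projection of $\xi$ onto the $\phi_S(B)$-invariant vectors lies in the closed convex hull of $\phi_S(B)\xi$. Therefore
$$\nu(\{\chi:\chi\circ\phi_S\neq1\})\leq C^2.$$
If $\chi\neq1$, then $\chi\circ\phi_j\neq1$ for some $j$, and so $\chi\circ\phi_S\neq1$ for at least half of the sets $S$. Averaging over $S$ gives $\nu(\widehat N\setminus\{1\})\leq2C^2$. Hence $\Vert x\xi-\xi\Vert^2\leq8C^2$.
\end{proof}

\section{Relative property $(T)$ and the structure of $G$}

This section proves that the compact group of a rigid matched pair is admissible. By the Peter--Weyl theorem, every neighbourhood of $e$ in $G$ contains the kernel of a surjection onto a compact Lie group. We call these surjections \textit{Lie quotients}.

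\begin{lemma}\label{LemBernoulli}
Suppose that $(\Gamma,G)$ is rigid. Let $\cS$ be a set of closed subgroups of $G$ such that
\begin{enumerate}
\item[(a)] the kernel of each Lie quotient contains all but finitely many members of $\cS$;
\item[(b)] for each $\gamma\in\Gamma$, one has $\gamma S\gamma^{-1}\in\cS$ for all but finitely many $S\in\cS$.
\end{enumerate}
Then $\cS$ is finite.
\end{lemma}

\begin{proof}
By (a), $\cS$ is countable. Suppose that it is infinite, and enumerate it. For $0<t<1$, let $\omega\subset\cS$ be a random subset containing each member independently with probability $t$. Let $m_\omega$ be the Haar measure of the closed subgroup generated by the members of $\omega$. It depends measurably on $\omega$, being the weak* limit of the measures obtained by intersecting $\omega$ with the initial segments of $\cS$. Let $\mu_t$ be the expectation of $m_\omega$.

Almost surely $\omega$ is infinite, and then it generates an infinite group. Thus $\mu_t(\{e\})=0$. If the kernel of a Lie quotient contains all but $r$ members of $\cS$, it has $\mu_t$-measure at least $1-rt$. Thus $\mu_t\to\delta_e$ as $t\to0$.

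Fix $\gamma\in\Gamma$. By (b) applied to $\gamma^{\pm1}$, conjugation by $\gamma$ is a bijection between two cofinite subsets $\cS_1,\cS_2$ of $\cS$. The members of $\cS_1$ lie in $G_\gamma$. Hence $\alpha_\gamma$ maps the expectation of $m_\omega$ conditioned on $\omega\subset\cS_1$ to its expectation conditioned on $\omega\subset\cS_2$. The probabilities of both events tend to $1$, so $\Vert\alpha_\gamma(\mu_t)-\mu_t\Vert\to0$. This contradicts Theorem \ref{ThmFMP}.
\end{proof}

\begin{lemma}\label{LemConnected}
If $(\Gamma,G)$ is rigid, then $G^\circ$ is abelian.
\end{lemma}

\begin{proof}
Let $\cS$ be the set of closed connected normal subgroups of $G^\circ$ that are Lie groups with simple Lie algebra. They commute pairwise and topologically generate the commutator subgroup $G'$ of $G^\circ$ \cite[Theorems 9.2 and 9.19]{HM}. In a Lie quotient, their non-trivial images have pairwise commuting simple Lie algebras, which gives (a). Since $G^\circ=H^\circ$ is normal in $H$, (b) holds as well. Hence $\cS$ is finite, and $G'$ is a compact connected semisimple Lie group that is normal in $H$.

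The metric given by the Killing form is invariant under all automorphisms of $G'$. If $G'$ were non-trivial, the uniform measures on small balls around $e$ would contradict Theorem \ref{ThmFMP}.
\end{proof}

\begin{lemma}\label{LemSolvable}
If $(\Gamma,G)$ is rigid, then $G/G^\circ$ is virtually prosolvable.
\end{lemma}

\begin{proof}
Subnormality refers to finite chains of closed subgroups. Call a closed subnormal subgroup $S$ of $G$ an \textit{atom} if it has an open normal subgroup $S^*$ such that $S/S^*$ is non-abelian simple and every proper closed normal subgroup of $S$ lies in $S^*$. An atom has no non-trivial continuous abelian quotient.

\textbf{Claim.} \textit{Let $V$ be an open subnormal subgroup of $G$ and $\phi:V\to E$ a continuous surjection onto a finite non-abelian simple group. Exactly one atom $S\subset V$ satisfies $\phi(S)\neq\{e\}$.}

\textit{Proof of the claim.} Let $B$ be a closed subgroup of $V$ with $\phi(B)=E$. If two closed normal subgroups of $B$ map onto $E$, so does their commutator, and hence their intersection. By compactness, $B$ has a smallest closed normal subgroup $B^\phi$ mapping onto $E$.

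Let $B_1$ be a closed normal subgroup of $B$ mapping onto $E$. By uniqueness, $B_1^\phi$ is normal in $B$. Thus $B^\phi\subset B_1^\phi$, and equality holds by minimality of $B_1^\phi$. A non-trivial subnormal subgroup of $E$ equals $E$. It follows that $B^\phi=V^\phi$ for every closed subnormal subgroup $B$ of $V$ with $\phi(B)\neq\{e\}$.

In particular $T=V^\phi$ satisfies $T^\phi=T$, so $T$ is an atom with $T^*=T\cap\ker\phi$. If $S\subset V$ is any atom with $\phi(S)\neq\{e\}$, then $S\cap\ker\phi$ is a maximal normal subgroup of $S$ and so equals $S^*$. Hence $S=S^\phi=T$.\hfill$\Box$

\medskip

Let $U$ be an open normal subgroup of $G$, and let $G=V_0\supset\dots\supset V_r=U$ lift a composition series of $G/U$. An atom contained in $V_j$ but not in $V_{j+1}$ maps onto $V_j/V_{j+1}$, which is therefore non-abelian. By the claim, the number of atoms not contained in $U$ equals the number $n(U)$ of non-abelian composition factors of $G/U$.

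We apply Lemma \ref{LemBernoulli} to the set of atoms. If $\rho$ is a Lie quotient, all but finitely many atoms lie in the open normal subgroup $G^\circ\ker\rho$. They lie in $\ker\rho$, because $G^\circ$ is abelian. This is (a). Given $\gamma$, choose $U\subset G_{\gamma^{-1}}$ open and normal in $G$. All but finitely many atoms $S$ lie in the open subgroup $\gamma^{-1}U\gamma$. For these, $\gamma S\gamma^{-1}$ is subnormal in $U$, hence in $G$, and so it is an atom. This is (b).

Thus there are finitely many atoms, and we may choose $U$ with $n(U)$ maximal. Then $U/U'$ is solvable for every open normal subgroup $U'\subset U$ of $G$.
\end{proof}

\begin{theorem}\label{ThmStructure}
If $(\Gamma,G)$ is rigid, then $G$ is admissible. If moreover $\Gamma$ is finitely generated, the abelian subgroup $A$ in the definition of admissibility can be chosen normal in $H$.
\end{theorem}

\begin{proof}
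Write $H$ as an increasing union of compactly generated subgroups $H_n\supset G$, taking $H_n=H$ if $\Gamma$ is finitely generated. Let $N_n$ be kernels of Lie quotients decreasing to $\{e\}$, and put $C_n=\bigcap_{h\in H_n}hN_nh^{-1}$. The Haar measures of the groups $C_n$ form a deformation. By rigidity, $C_n=\{e\}$ for some $n$, which we fix.

The subgroup $U=G^\circ N_n$ is open. Put $A=\bigcap_{h\in H_n}hUh^{-1}$. By Lemma \ref{LemConnected}, $[A,A]\subset N_n$. Since $[A,A]$ is normal in $H_n$, it lies in $C_n$, and $A$ is abelian. As $G^\circ\subset A$, Lemma \ref{LemSolvable} shows that $G/A$ is profinite and virtually prosolvable.

Choose a compact symmetric generating set $\Sigma=U\Sigma U$ of $H_n$, and join $hU$ to $h\sigma U$ for $\sigma\in\Sigma$. This makes $H_n/U$ a connected graph of finite degree $d$, on which $U/A$ acts faithfully with a fixed vertex. In a connected graph of degree at most $d$, an automorphism of prime order $p>d$ cannot fix a vertex. Applying this to the balls around the fixed vertex, we see that only primes $p\leq d$ divide the order of $U/A$.
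\end{proof}

The obstruction extends to all classical duals inside $\widehat\Gq$, whether or not they lie in $\widehat G$.

\begin{corollary}\label{CorSub}
If $\widehat\Gq$ has property $(T)$ and $\widehat K$ is a quantum subgroup of $\widehat\Gq$, then $K$ is admissible.
\end{corollary}

\begin{proof}
The group $\Gamma$ has property $(T)$, so it is finitely generated. Take $A$ normal in $H$ as in Theorem \ref{ThmStructure}. Then $\alpha$ acts on $A$ by automorphisms and $\beta$ is trivial on $A$. By (\ref{EqDelta}), the formula $\rho(u_\gamma F)=u_\gamma F|_A$ defines a morphism of Hopf $*$-algebras $\rho:\Pol(\Gq)\to\C[\widehat A\rtimes\Gamma]$, and
$$(\rho\ot\id)\Delta(u_\gamma F)=(u_\gamma\ot u_\gamma)\,\Delta(F)|_{A\times G}.$$
Hence $(\rho\ot\id)\Delta(x)=1\ot x$ if and only if $x\in\Pol(G/A)$.

The image $\rho(\Pol(K))$ is a commutative Hopf $*$-subalgebra of a group algebra. So $\rho$ acts on $\Pol(K)$ as the restriction to a closed abelian subgroup $B$ of $K$, and we get
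$$\Pol(B\backslash K)=\Pol(K)\cap\Pol(G/A).$$
The right hand side is a Hopf $*$-subalgebra. Therefore $B$ is normal in $K$, and $K/B$ is a quotient of $G/A$.
\end{proof}

\section{Free prosolvable groups and bicrossed products}

We first match a free prosolvable group with a group of relabellings of its Cayley graph, and then prove property $(T)$. To cover virtually prosolvable groups, we carry along an arbitrary finite quotient $Q$. The case $Q=\{e\}$ contains all the ideas.

\subsection{The matched pair}

Fix a finite group $Q$ and a non-empty finite set of primes $\pi$. Let $k=\prod_{p\in\pi}\F_p$. This ring is a quotient of $\Z$, and we view each $\F_p$ as an ideal of $k$. Let $\cI=I_1\sqcup I_2\sqcup I_3$ be the union of three copies of $\N$, and put
$$Y=Q\times k^{\cI}.$$
The first projection extends to a homomorphism $q$ from the abstract free group $\Phi$ on $Y$ onto $Q$. Consider the normal subgroups $U\subset\ker q$ of $\Phi$ such that $\ker q/U$ is a finite solvable $\pi$-group and $Y\to\Phi/U$ is locally constant. There are countably many of them. Let $G=G_{\pi,Q}$ be the completion of $\Phi$ with respect to these subgroups.

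The kernel of $q:G\to Q$ is a prosolvable $\pi$-group, and $G$ has the following \textit{universal property}. If $P$ is a profinite group and $P\to Q$ is a continuous homomorphism whose kernel is a prosolvable $\pi$-group, then every continuous map $Y\to P$ over $Q$ extends to a continuous homomorphism $G\to P$. For $Q=\{e\}$, the group $G$ is the free prosolvable $\pi$-group on a Cantor set.

Let $X=G\times Y$. We think of $(g,y)$ as an edge from $g$ to $gy$ with label $y$. The group $G$ acts on $X$ by left translation of the first coordinate. Let $\cF=C(X,k)$, a countable ring. For $i\in\cI$, define $x_i\in\cF$ by $x_i(g,y)=y_i$.

\begin{definition}
A \textit{substitution} is a continuous map $\gamma:X\to X$ of the form $\gamma(g,y)=(\overline\gamma(g),y')$, where $y'$ may depend on both $g$ and $y$, such that
$$\overline\gamma(e)=e,\qquad\overline\gamma(gy)=\overline\gamma(g)y',\qquad q(y')=q(y).$$
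\end{definition}

Substitutions are stable under composition. Since $Y$ generates a dense subgroup of $G$, we have $q\circ\overline\gamma=q$, and \textit{a substitution $\gamma$ is determined by the functions $x_i\circ\gamma$}.

By the universal property, each continuous map $k^\cI\to k^\cI$ induces a substitution for which $\overline\gamma$ is an endomorphism of $G$. For $I\subset\cI$, let $r_I$ be the one that sets the coordinates outside $I$ to zero, and put
$$\cF_I=\{f\in\cF:f\circ r_I=f\}.$$
Then $\cF_I\cap\cF_J=\cF_{I\cap J}$. Each $\cF_I$ is $G$-invariant, since $r_I\circ g=\overline{r_I}(g)\circ r_I$. Every $f\in\cF$ belongs to $\cF_I$ for some finite $I$, because $f$ factors through some $G/U\times Y$ and locally constant maps on $Y$ depend on finitely many coordinates. We say that $f$ \textit{omits} $i$ if $f\in\cF_{\cI\setminus\{i\}}$.

If $x_i\circ\gamma=x_i\circ\gamma'$ for all $i\in I$, then $r_I\gamma=r_I\gamma'$, and so $f\circ\gamma=f\circ\gamma'$ for all $f\in\cF_I$. Taking $\gamma'=\gamma r_J$, we see that $\cF_I\circ\gamma\subset\cF_J$ as soon as $x_i\circ\gamma\in\cF_J$ for all $i\in I$. With these two rules, substitutions can be handled like substitutions of variables in polynomials.

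\begin{lemma}
If $f\in\cF$ omits $i$, there is a substitution $t_i(f)$ such that
$$x_i\circ t_i(f)=x_i+f\quad\text{and}\quad x_j\circ t_i(f)=x_j\ \text{ for }j\neq i.$$
If $f'$ also omits $i$, then $t_i(f)t_i(f')=t_i(f+f')$. In particular, $t_i(f)$ is invertible.
\end{lemma}

\begin{proof}
Choose an open normal subgroup $U\subset\ker q$ such that $f$ factors through $E\times Y$, where $E=G/U$. Let $P$ be the set of pairs $(a,c)\in G^E\times E$ with $q(a(z))=q(c)$ for all $z\in E$. It is a profinite group for the product
$$(a,c)(a',c')=\big(z\mapsto a(z)a'(zc),\ cc'\big),$$
and the kernel of $(a,c)\mapsto q(c)$ is a prosolvable $\pi$-group. For $y\in Y$, let $a_y(z)\in Y$ be obtained by adding $f(z,y)$ to the $i$-th coordinate of $y$. The map $y\mapsto(a_y,yU)$ extends to a continuous homomorphism $g\mapsto(a_g,gU)$ from $G$ to $P$. Since $a_{gy}(e)=a_g(e)a_y(gU)$, the map $(g,y)\mapsto(a_g(e),a_y(gU))$ is the required substitution. The product formula follows from $f\circ t_i(f')=f$.
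\end{proof}

Let $R$ be a finitely generated unital ring of $\N\times\N$ matrices over $k$, each having finitely many non-zero entries in every row and every column. We assume that $R$ contains all matrix units. For instance, $R$ can be the ring generated by the unilateral shift and its transpose. The group $L=\EL_3(R)$ acts on $k^\cI$, hence on $X$ by substitutions. We define
$$\Gamma=\big\langle\,L,\ t_i(f)\ :\ i\in\cI,\ f\in\cF\text{ omits }i\,\big\rangle.$$

\begin{proposition}
The subgroups $\Gamma$ and $G$ of the homeomorphism group of $X$ form a matched pair, with $\alpha$ and $\beta$ faithful. The group $H=\Gamma G$ acts continuously on $X$.
\end{proposition}

\begin{proof}
The group $\Gamma$ is countable, and $\Gamma\cap G=\{e\}$ because $\overline\gamma(e)=e$. For $\gamma\in\Gamma$ and $g\in G$, the map $\beta_g(\gamma)=\overline\gamma(g)^{-1}\circ\gamma\circ g$ is a substitution with $x_i\circ\beta_g(\gamma)=x_i\circ\gamma\circ g$. Thus
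$$\beta_g(\lambda)=\lambda\ \text{ for }\lambda\in L,\qquad\beta_g(t_i(f))=t_i(f\circ g).$$
Since $\beta_g(\gamma\gamma')=\beta_{\overline{\gamma'}(g)}(\gamma)\beta_g(\gamma')$, the map $g\mapsto\beta_g(\gamma)$ is locally constant with values in $\Gamma$, for every $\gamma\in\Gamma$. Hence $H=\Gamma G=G\Gamma$ is a group. On a neighbourhood of $e$ in $G$, conjugation by $\gamma$ is the continuous map $\overline\gamma$. So $H$ has a group topology in which $G$ is open, and its action on $X$ is continuous.

The formula for $\beta_g(t_i(f))$ shows that $\beta$ is faithful. The map $Y\to G$ is injective, by the universal property applied to the direct product group $Q\times k^\cI$. Hence $\alpha_\gamma=\overline\gamma$ determines $\gamma$.
\end{proof}

We record some relations, all checked on the functions $x_j$. If $\gamma\in\Gamma$ satisfies $x_i\circ\gamma=x_i$, and if $f$ and all the $x_j\circ\gamma$ with $j\neq i$ omit $i$, then
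\begin{equation}\label{EqIn}
\gamma^{-1}t_i(f)\gamma=t_i(f\circ\gamma).
\end{equation}
Call $\gamma$ \textit{finitary} if it is a product of elements $t_j(f')$. For finitary $\gamma$ and any $f$, relation (\ref{EqIn}) holds for all but finitely many $i$.

Let $L_{ab}<L$ be generated by the elementary matrices in positions $(a,b)$ and $(b,a)$. Then $L=\langle L_{13},L_{23}\rangle$. The group $L_{ab}$ contains $t_i(x_j)$ for all distinct $i,j\in I_a\cup I_b$; when $i$ and $j$ lie in the same block, this element is a commutator of two others. Hence the even finitely supported permutations of $I_a\cup I_b$ are finitary elements of $L_{ab}$, and those of $\cI$ are finitary elements of $L$. Such a permutation $\sigma$ satisfies
\begin{equation}\label{EqPerm}
\sigma t_i(f)\sigma^{-1}=t_{\sigma(i)}(f\circ\sigma^{-1})\quad\text{and}\quad\cF_I\circ\sigma^{-1}=\cF_{\sigma(I)}.
\end{equation}
Finally, for $\lambda\in L_{13}$, $j\in I_1\cup I_3$ and $f\in\cF_{I_2}$, we have the finite product
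\begin{equation}\label{EqOut}
\lambda t_j(f)\lambda^{-1}=\prod_{i\in I_1\cup I_3}t_i(\lambda_{ij}f).
\end{equation}

\subsection{Property $(T)$}

Fix an affine isometric action of $\Gamma$ on a Hilbert space. By \cite{EJ10}, there is a point $\xi$ fixed by $L$. Put $|\gamma|=\Vert\gamma\xi-\xi\Vert$. For $f\in\cF$, put $|f|=|t_i(f)|$, where $i$ is any index omitted by $f$. This does not depend on $i$, by (\ref{EqPerm}) applied to a $3$-cycle of omitted indices. We have
\begin{equation}\label{EqLength}
|f\pm f'|\leq|f|+|f'|,\qquad|f\circ\gamma|\leq|f|+2|\gamma|\quad\text{for finitary }\gamma.
\end{equation}
A subset of $\Gamma$ or of $\cF$ is \textit{bounded} if $|\cdot|$ is bounded on it.

\begin{lemma}\label{LemUpgrade}
Let $\cM$ be a bounded $L$-invariant additive subgroup of $\cF$. Then the subgroup $\Gamma(\cM)$ generated by $L$ and the elements $t_i(f)$ with $f\in\cM$ is bounded.
\end{lemma}

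\begin{proof}
For disjoint $J,I\subset\cI$, let $T(J,I)$ be the abelian group generated by the $t_j(f)$ with $j\in J$ and $f\in\cM\cap\cF_I$. Put $M=T(I_1,I_2)$. By (\ref{EqPerm}), $\Gamma(\cM)=\langle L,M\rangle$.

Let $S\subset I_1$ be finite, $i\in S$ and $f\in\cM\cap\cF_{I_2}$. By (\ref{EqOut}), the element $\prod_{j\in S}t_j(f)$ is conjugate to $t_i(f)$ under $L$, so its length is $|f|$. Lemma \ref{LemSums}, applied to finitely many of the homomorphisms $t_j:\cM\cap\cF_{I_2}\to M$ at a time, shows that $M$ is bounded.

By (\ref{EqIn}), $L_{23}$ normalizes $T(I_1,I_2\cup I_3)$. By (\ref{EqOut}), $L_{13}$ normalizes $T(I_1\cup I_3,I_2)$. A finite subset of either group involves only finitely many indices. It is therefore conjugated into $M$ by an even finitely supported permutation, of $I_2\cup I_3$ in the first case and of $I_1\cup I_3$ in the second. We conclude by Lemma \ref{LemCompress}.
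\end{proof}

\begin{theorem}\label{ThmFree}
The following holds for all $\pi$, $Q$ and $R$ as above.
\begin{enumerate}
\item The groups $\Gamma$ and $\cF\rtimes\Gamma$ have property $(T)$.
\item The matched pair $(\Gamma,G_{\pi,Q})$ has property $(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)$. We keep the affine action fixed above and show that $\Gamma$ is bounded. A \textit{linear form} is a finite $k$-linear combination $a$ of the $x_i$. By the universal property, $a$ extends from $Y$ to a continuous homomorphism $s_a:G\to k$. We view $s_a$ as an element of $\cF$ depending only on $g$, and we write $s_i$ for $s_{x_i}$. If $f$ and $f'$ both omit the distinct indices $i$ and $j$, then $w=x_ix_j$ satisfies
\begin{equation}\label{EqProduct}
ff'=w\circ\big(t_i(f)t_j(f')\big)-w\circ t_i(f)-w\circ t_j(f')+w.
\end{equation}

Let $\cM_1$ be the additive group generated by the functions of $(q(g),q(y))$, the linear forms $a$, the products $ab$ of two linear forms, and the functions $s_a$. It is $L$-invariant, since $s_a\circ\lambda=s_{a\circ\lambda}$.

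\textbf{Claim 1.} \textit{$\cM_1$ is bounded.}

\textit{Proof of the claim.} There are finitely many functions of $(q(g),q(y))$. For a linear form $a$ omitting $i$, we have $t_i(a)\in L$, so $|a|=0$. Using permutations, $|s_i|$ and $|x_ix_j|$ do not depend on the indices $i\neq j$. From $s_a=s_i\circ t_i(a)-s_i$ and (\ref{EqLength}) we get $|s_a|\leq2|s_i|$. From (\ref{EqProduct}) we get $|ab|\leq C:=4|x_ix_j|$.

Now let $I$ be finite and $i\notin I$. Apply Lemma \ref{LemSums} to the homomorphisms $a\mapsto t_i(x_ja)$, $j\in I$, defined on the linear forms in $\cF_I$. It gives $|f|\leq3C$ for every quadratic form $f$ in the variables of $I$. This bound does not depend on $I$.\hfill$\Box$

\medskip

By Lemma \ref{LemUpgrade}, $\Theta_1=\Gamma(\cM_1)$ is bounded. For a subgroup $\Theta$ of $\Gamma$ containing $\Theta_1$, let $\cF(\Theta)$ be the set of $f$ such that $t_i(f)\in\Theta$ for one, and hence every, index $i$ omitted by $f$. This is an additive group containing $\cM_1$. By (\ref{EqIn}), it is stable under composition with the finitary elements of $\Theta$. By (\ref{EqProduct}), \textit{it is a subring of $\cF$}. In particular, $\cF(\Theta_1)$ contains all polynomials in the $x_i$.

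For $p,\ell\in\pi$, let $\mathcal N_{p,\ell}\subset\cF$ be the group of $\F_\ell$-valued functions of the $\F_p$-components of finitely many $x_i$. It is $L$-invariant.

\textbf{Claim 2.} \textit{$\mathcal N_{p,\ell}$ is bounded.}

\textit{Proof of the claim.} The elements of $\mathcal N_{p,p}$ are polynomials, so they lie in the bounded set $\cF(\Theta_1)$. Suppose that $\ell\neq p$. Let $z_0,\dots,z_{n-1}$ be the $\F_p$-components of $n$ distinct variables $x_i$. All bounds below are independent of $n$ and of these variables.

Let $W$ be the space of $\F_\ell$-valued functions of $z_0,\dots,z_{n-1}$ whose sum over $z_0$ vanishes for every value of $(z_1,\dots,z_{n-1})$. Write $\delta_c$ for the indicator function of $c$. Each element of $W$ is a sum of at most $p\ell$ functions of the form
$$b\,1_Z\cdot\big(\delta_c(z_0)-\delta_0(z_0)\big)=b\,\delta_0(z_0-c1_Z)-b\,\delta_0(z_0),$$
where $b\in\F_\ell$, $c\in\F_p$, and $Z$ is a set of values of $(z_1,\dots,z_{n-1})$. Up to permutations, there are finitely many functions $b\,\delta_0(z_0)$. The substitution $z_0\mapsto z_0-c1_Z$ is a finitary element of $\Theta_1$, since $c1_Z\in\mathcal N_{p,p}$. By (\ref{EqLength}), $W$ is bounded.

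View $z_0,\dots,z_{n-1}$ as the digits in base $p$ of an element of $\Z/p^n\Z$, with $z_0$ the least significant. Let $\tau$ be the addition of $1$. It is obtained by adding to $z_j$ the indicator function of $z_0=\dots=z_{j-1}=p-1$, successively for $j=n-1,\dots,0$. So $\tau$ is a finitary element of $\Theta_1$, and $W+W\circ\tau$ is bounded.

For $m\in\Z/p^n\Z$, the $\F_\ell$-valued function $\delta_{m+1}-\delta_m$ lies in $W$ if $p$ does not divide $m+1$, and in $W\circ\tau$ otherwise. Hence $W+W\circ\tau$ contains all functions with total sum zero. Since $p^n$ is invertible in $\F_\ell$, every function differs from one of these by a constant.\hfill$\Box$

\medskip

By Lemma \ref{LemUpgrade}, $\Theta_2=\Gamma(\cM_1+\sum_{p,\ell}\mathcal N_{p,\ell})$ is bounded.

\textbf{Claim 3.} \textit{$\cF(\Theta_2)=\cF$.}

\textit{Proof of the claim.} The ring $\cF(\Theta_2)$ contains every $k$-valued function of one component of $x_i$. Taking products, it contains $\delta_c(x_i)$ for all $c\in k$. Let $f\in\cF(\Theta_2)$ omit $i$. Then
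$$\delta_0(f)=\sum_{c\in k}\delta_c(x_i)\,\delta_c(x_i+f)\in\cF(\Theta_2).$$
Consequently, every $k$-valued function of finitely many elements of $\cF(\Theta_2)$ lies in $\cF(\Theta_2)$. Moreover, $\cF(\Theta_2)$ contains $u=s_i\circ t_i(f)-s_i$. This is the unique continuous function on $G$ such that
\begin{equation}\label{EqPrimitive}
u(e)=0\quad\text{and}\quad u(gy)=u(g)+f(g,y)\quad\text{for all }(g,y)\in X.
\end{equation}

Call an open normal subgroup $U\subset\ker q$ of $G$ \textit{good} if $\cF(\Theta_2)$ contains $C(G/U\times Y,k)$. By the above, $\ker q$ is good. Suppose that $U$ is good, and let $U'\subset U$ be open and normal in $G$, with $U/U'$ an elementary abelian $p$-group. Note that $p\in\pi$. Choose a representative $\theta(g)$ of each coset $Ug$, with $\theta(e)=e$. For a homomorphism $\chi:U/U'\to k$, the function $u_\chi(g)=\chi(g\theta(g)^{-1})$ satisfies (\ref{EqPrimitive}) with
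$$f(g,y)=\chi\big(\theta(g)\,y\,\theta(gy)^{-1}\big).$$
This $f$ belongs to $C(G/U\times Y,k)$, so $u_\chi\in\cF(\Theta_2)$. The coset $gU$ and the finitely many values $u_\chi(g)$ determine $gU'$. Hence $U'$ is good.

Since $\ker q$ is prosolvable, every open normal subgroup of $G$ contained in it is reached from $\ker q$ in finitely many such steps. So all of them are good.\hfill$\Box$

\medskip

Claim 3 says that $\Theta_2=\Gamma$. Thus $\Gamma$ is bounded in every affine isometric action, and it has property $(T)$.

The functions $x_i$ lie in a single $\Gamma$-orbit, and every $f\in\cF$ is a difference $x_i\circ t_i(f)-x_i$ of two elements of this orbit. In an affine isometric action of $\cF\rtimes\Gamma$, a point fixed by $\Gamma$ therefore has a bounded orbit. Hence $\cF\rtimes\Gamma$ has property $(T)$.

$(2)$. The group $H$ acts continuously on $\cF$, and $G$ acts faithfully. We apply Lemma \ref{LemModule}.
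\end{proof}

\section{Property $(T)$ and admissible groups}

It remains to add the abelian normal subgroup. A single matched pair does this for all admissible groups with given $\pi$ and $Q$.

\begin{proposition}\label{PropUniversal}
Let $Q$ be a finite group and $\pi$ a finite set of primes containing the prime factors of $2|Q|$. There is a matched pair $(\Gamma_1,G_1)$ with property $(T)$ such that the following holds. If $K$ is a compact group, $A$ a closed abelian normal subgroup of $K$, and $K/A\to Q$ a continuous surjective homomorphism whose kernel is a prosolvable $\pi$-group, then $K$ is a quotient of $G_1$.
\end{proposition}

\begin{proof}
We use the notations of Section 4. The divisible group $B_0=\bigoplus_{\N}(\mathbb Q\oplus\mathbb Q/\Z)$ contains a copy of every countable abelian group. Let $v$ be its shift, and let $b_0$ be the element $1$ in the first copy of $\mathbb Q$. The elements $v^jb_0$ freely generate a free abelian subgroup. By divisibility, there is an endomorphism $v'$ of $B_0$ such that the elements $v'v^jb_0$ exhaust $B_0$. Let $R_0$ be the unital ring generated by $v$ and $v'$, so that $R_0b_0=B_0$. The group $\Lambda=\EL_3(R_0)$ has property $(T)$ and acts on $B=B_0^3$. Every element of $B$ with one non-zero coordinate is a difference of two elements of the orbit of $(b_0,0,0)$.

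Since $2\in\pi$, the $H$-module $D=C(X,\{\pm1\})$ is a quotient of $\cF$. Put
$$H_1=(D\rtimes H)\times\Lambda,\qquad\Gamma_1=(D\rtimes\Gamma)\times\Lambda,\qquad N=C(X,B),$$
with $B$, $D$ and $N$ discrete. The pair $(\Gamma_1,G)$ is matched in $H_1$, and $\Gamma_1$ has property $(T)$ by Theorem \ref{ThmFree}. The group $H_1$ acts continuously on $N$, with $D$ acting by pointwise multiplication, and $G$ acts faithfully.

Consider an affine isometric action of $N\rtimes\Gamma_1$ and a point $\xi$ fixed by $\Gamma_1$. By the first paragraph, the constant functions $b\in B$ move $\xi$ by a bounded amount. Let $Z\subset X$ be clopen, and let $d_Z\in D$ be equal to $-1$ exactly on $Z$. Then $2\cdot1_Zb=b-d_Zb$. Since $2B=B$, the functions $1_Zb$ move $\xi$ by an amount bounded independently of $Z$ and $b$. Apply Lemma \ref{LemSums} to the maps $b\mapsto1_{Z_j}b$, for each finite clopen partition $(Z_j)$ of $X$. It follows that the orbit of $\xi$ is bounded. So $N\rtimes\Gamma_1$ has property $(T)$. By Lemma \ref{LemModule}, the pair $(\Gamma_1,G_1)$ with $G_1=\widehat N\rtimes G$ has property $(T)$.

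Let $K$ and $A$ be as in the statement. By Lee's supplement theorem \cite[Theorem 9.41]{HM}, there is a profinite subgroup $K'$ with $K=K^\circ K'$. Since $K^\circ\subset A$, we have $K=AK'$. The product of the Sylow subgroups of $K'\cap A$ for the primes outside $\pi$ is a normal Hall subgroup of $K'$. By the Schur--Zassenhaus theorem \cite[Theorem 2.3.15]{RZ10}, it has a closed complement $P$. Then $K=AP$, and $P\to Q$ is onto with kernel a prosolvable $\pi$-group.

Each fibre of $P\to Q$ is a continuous image of the Cantor set $k^\cI$. The universal property therefore gives a surjection $G\to P$, through which $G$ acts on $A$ by conjugation. Choose an injective homomorphism $\iota:\widehat A\to B$. The map
$$\widehat A\to N,\qquad\chi\mapsto\big((g,y)\mapsto\iota(g^{-1}\cdot\chi)\big),$$
is an injective $G$-equivariant homomorphism. Dualizing it, we obtain continuous surjections $G_1=\widehat N\rtimes G\to A\rtimes G\to K$.
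\end{proof}

\begin{theorem}\label{ThmMain}
For a compact group $K$, the following are equivalent:
\begin{enumerate}
\item $\widehat K$ is a quantum subgroup of $\widehat\Gq$, for some compact bicrossed product $\Gq$ such that $\widehat\Gq$ has property $(T)$.
\item $K$ is a quotient of $G$, for some matched pair $(\Gamma,G)$ such that $\widehat\Gq$ has property $(T)$.
\item $K$ is a quotient of a closed subgroup of $G$, for some matched pair $(\Gamma,G)$ such that $(G,\Gq)$ has the relative co-property $(T)$.
\item $K$ has a closed abelian normal subgroup $A$ such that $K/A$ is profinite, virtually prosolvable, and of order divisible by only finitely many primes.
\end{enumerate}
\end{theorem}

\begin{proof}
$(4)\Rightarrow(2)$ is Proposition \ref{PropUniversal}. The implication $(2)\Rightarrow(3)$ is clear, and $(2)\Rightarrow(1)$ follows from $\Pol(K)\subset\Pol(G)\subset\Pol(\Gq)$. Finally, $(3)\Rightarrow(4)$ follows from Theorem \ref{ThmStructure}, and $(1)\Rightarrow(4)$ is Corollary \ref{CorSub}.
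\end{proof}

\section{Examples}

We say that a compact group \textit{occurs} if it satisfies the conditions of Theorem \ref{ThmMain}.

\begin{example}(\textbf{Lie groups})
A compact Lie group occurs if and only if its identity component is a torus. In particular, the dual of ${\rm SU}(2)$ is not a quantum subgroup of the dual of any compact bicrossed product with property $(T)$. The infinite product ${\rm O}(2)^\N$ occurs.
\end{example}

\begin{example}(\textbf{Profinite groups})
For a finite group $E$, the group $E^\N$ occurs if and only if $E$ is solvable. The automorphism group of the rooted $d$-ary tree occurs if and only if $d\leq4$. The product over all primes $p$ of the Heisenberg groups over $\F_p$ does not occur, although it is nilpotent, because it has non-abelian Sylow subgroups for infinitely many primes.
\end{example}

The family in \cite[Section 7]{FMP17} is countable and has finite compact groups. Varying the ring $R$ gives many examples with one and the same free compact group.

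\begin{corollary}\label{CorContinuum}
Let $\pi$ be a non-empty finite set of primes and $G$ the free prosolvable $\pi$-group on a Cantor set. There is a continuum of matched pairs $(\Gamma,G)$ with property $(T)$ and with both actions faithful, whose bicrossed products are pairwise non-isomorphic.
\end{corollary}

\begin{proof}
Let $S$ be an infinite finitely generated simple group. Represent it faithfully by $\N\times\N$ permutation matrices, and let $R$ be generated by these matrices, the shift and its transpose. Since $S$ is perfect, Whitehead's lemma gives ${\rm diag}(s,1,1)\in L$ for all $s\in S$. The elements of $L$ are fixed by $\beta$. By (\ref{EqDelta}), $S$ then embeds in the intrinsic group of the bicrossed product given by Theorem \ref{ThmFree}.

The intrinsic group is an isomorphism invariant. It is countable, so it has countably many finitely generated subgroups. On the other hand, there is a continuum of isomorphism classes of groups $S$ \cite{Cam53}.
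\end{proof}

\end{document}
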